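\documentclass[11pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\vr{\varrho}
\def\io{\int_{\Omega}}
\def\ol{\overline}
\def\cC{\mathcal{C}}

\title{The range of coupling exponents for non-variational competitive elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Clapp and Szulkin proved that a competitive elliptic system with self-interaction of subcritical degree $p$ has a nonnegative fully nontrivial solution if all couplings have degree less than $p$. We replace this hypothesis by a condition on cycles of exponents, which admits couplings of arbitrarily high degree. For couplings of degree $p$ we obtain existence under weak competition, and we show that otherwise existence may fail, in every smooth bounded domain, if $p$ is close to $1$ and there are at least three equations. We also answer in the negative a question of Clapp and Szulkin on uniformly bounded solutions.
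\end{abstract}

\section{Introduction and statement of results} \label{sec:intro}

The subject of this paper is the solvability of
\begin{equation} \label{eq:system}
\begin{cases}
-\Delta u_i = f_i(u):=\mu_i u_i^p + \sum\limits_{j\neq i}\lambda_{ij}u_i^{\alpha_{ij}}u_j^{\beta_{ij}}\quad\text{in }\Omega, \\
u_i\in H^1_0(\Omega),\quad u_i\ge 0,\quad u_i\not\equiv 0, \qquad i=1,\ldots,\ell.
\end{cases}
\end{equation}
Throughout, $\Omega\subset\R^N$ is a smooth bounded domain, $N,\ell\ge2$, $p>1$, $(N-2)p<N+2$, $\mu_i>0$, $\lambda_{ij}<0$ and $\alpha_{ij},\beta_{ij}>0$. The system describes $\ell$ competing species, and the requirement $u_i\not\equiv0$ means that all of them survive. No symmetry is imposed on the coefficients or the exponents, so in general there is no energy functional.

Clapp and Szulkin \cite[Theorem 1.1]{cs} showed that \eqref{eq:system} has a solution if
\begin{equation} \label{eq:cs}
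\alpha_{ij}+\beta_{ij}<p\qquad\text{for all }i\ne j.
\end{equation}
Their proof needs an a priori bound which, by a result of Dancer, Wei and Weth \cite{dww}, may fail for couplings of degree $p$. They point out the same obstacle for normalized solutions in \cite{cs2}. In the variational case, on the other hand, couplings of degree $p$ and of any strength can be treated by minimization on a Nehari-type set, see \cite{ctv,cs0}. This leaves open whether \eqref{eq:cs} is needed for existence or only for the method. We are not aware of earlier work which decides this.

Our first result shows that a coupling of high degree in one equation can be compensated by couplings of low degree in the others. A \emph{cycle} is a sequence of distinct indices $i_1,\ldots,i_m$ with $m\ge2$, and we put $i_{m+1}:=i_1$.

\begin{theorem} \label{thm:cycle}
Suppose that $\alpha_{ij}<p$ for all $i\ne j$ and that
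\begin{equation} \label{eq:cycle}
\prod_{k=1}^m\frac{\beta_{i_ki_{k+1}}}{p-\alpha_{i_ki_{k+1}}}<1\qquad\text{for every cycle }i_1,\ldots,i_m.
\end{equation}
Then \eqref{eq:system} is solvable for all $\mu_i>0$ and $\lambda_{ij}<0$.
\end{theorem}

Condition \eqref{eq:cs} requires each factor in \eqref{eq:cycle} to be less than $1$. For two equations \eqref{eq:cycle} reads
\[
\beta_{12}\beta_{21}<(p-\alpha_{12})(p-\alpha_{21}),
\]
so one of the couplings may have arbitrarily high, even Sobolev supercritical, growth.

If $\alpha_{ij}+\beta_{ij}\le p$ for all $i\ne j$, then Theorem \ref{thm:cycle} applies unless there is a cycle along which all couplings have degree $p$. In that case we use the weak competition condition
\begin{equation} \label{eq:weak}
\text{there is }\xi\in(0,\infty)^\ell\text{ such that }f_i(\xi)>0\text{ for all }i,
\end{equation}
which holds automatically under \eqref{eq:cs}.

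\begin{theorem} \label{thm:weak}
Suppose that $\alpha_{ij}+\beta_{ij}\le p$ for all $i\ne j$ and that \eqref{eq:weak} holds. Then \eqref{eq:system} is solvable in each of the following cases:
\[
(i)\ p\le\tfrac{N+1}{N-1};\qquad (ii)\ \alpha_{ij}+\beta_{ij}=p\text{ for all }i\ne j;\qquad (iii)\ \ell=2.
\]
\end{theorem}

The variational theory might suggest that \eqref{eq:weak} is superfluous. We show that it is not. Let $\ell\ge3$, let $(i,i',i'')$ run through $(1,2,3)$, $(2,3,1)$, $(3,1,2)$, and consider the following instance of \eqref{eq:system}:
\begin{equation} \label{eq:cyclic}
\begin{cases}
-\Delta u_i=u_i^p-a(u_iu_{i'})^{p/2}-b(u_iu_{i''})^{p/2}-b\,u_i\sum\limits_{j\ge4}u_j^{p-1}, & i\le3,\\
-\Delta u_k=u_k^p-b\,u_k\sum\limits_{j\ne k}u_j^{p-1}, & 4\le k\le\ell.
\end{cases}
\end{equation}
All couplings have degree $p$. The first three species compete cyclically, as in the model of May and Leonard \cite{ml}.

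\begin{theorem} \label{thm:cyclic}
Given $\Omega$, $\ell\ge3$ and $A>1$, there is $\delta>0$ such that, if $1<p\le1+\delta$, $A^{-1}\le a\le A$ and $0<b\le\delta$, then every solution of \eqref{eq:cyclic} satisfies $u_1=u_2=u_3$. For these parameters:
\begin{itemize}
\item[$(i)$] there is no solution if $a+b\ge1$;
\item[$(ii)$] if $\ell=3$, there is a solution if and only if $a+b<1$, that is, if and only if \eqref{eq:weak} holds.
\end{itemize}
\end{theorem}

Thus the theorem of Clapp and Szulkin becomes false, in every domain, if equality is allowed in \eqref{eq:cs}. For the same reason the strict inequalities in \eqref{eq:cycle} and \eqref{eq:weak} cannot be relaxed. The next result holds for every $p$ and every $\ell\ge2$.

\begin{theorem} \label{thm:strong}
Fix $\Omega,p,\ell,\mu_i$, and let $\alpha_{ij}=\alpha$, $\beta_{ij}=\beta$, $\lambda_{ij}=-a$ for all $i\ne j$.
\begin{itemize}
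\item[$(i)$] Let $q>p$. If $\beta$ is small enough and $\alpha=q-\beta$, then \eqref{eq:system} has no solution for large $a$.
\item[$(ii)$] Let $\beta<\alpha-1$. If $u_n$ solves \eqref{eq:system} with $a=a_n\to\infty$, then the norm of $u_n$ in $H^1_0(\Omega)^\ell$ tends to infinity.
\end{itemize}
\end{theorem}

Problem 5.5 in \cite{cs} asks whether, under \eqref{eq:cs}, one can choose solutions that stay bounded in $H^1_0(\Omega)^\ell$ as $\lambda_{ij}\to-\infty$. Taking $1<\alpha<p$ and $\beta<\min\{\alpha-1,p-\alpha\}$ in $(ii)$, we see that in general one cannot. We do not settle the case of couplings of degree $p$ which violate \eqref{eq:weak} when $\ell=2$, or when $p$ is not close to $1$; see Problem \ref{pb}.

As in \cite{cs}, existence is obtained from a homotopy to the uncoupled system and the blow-up method of Gidas and Spruck \cite{gs}. However, we compute the degree on a product of annuli in a space of continuous functions, with a different radius for each component. Such products are familiar from the vector version of Krasnosel'ski\u{\i}'s theorem \cite{pr,imr}. In Theorem \ref{thm:weak}$(i)$ we pass to a linear combination of the components, as was done for variational systems in \cite{dww,ttvw}. This argument cannot cover all subcritical $p$: Bian and Yang \cite{by} found nontrivial bounded entire solutions of systems satisfying \eqref{eq:weak} when $N\ge5$ and $p>\frac{N-1}{N-3}$.

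Proportionality of components has been proved for other non-cooperative systems, see \cite{mss}, and the limit $p\to1$ is a known source of uniqueness for a single equation, see \cite{da}. Theorem \ref{thm:cyclic} rests on an antisymmetric integral identity, whose integrand has a sign except where one species dominates, and on an estimate for this exceptional set.

Section \ref{sec:rl} contains two finite-dimensional lemmas and Section \ref{sec:degree} the degree computation. Theorems \ref{thm:cycle} and \ref{thm:weak} are proved in Section \ref{sec:main}, Theorem \ref{thm:cyclic} in Section \ref{sec:sync} and Theorem \ref{thm:strong} in Section \ref{sec:strong}. A form of the Harnack inequality up to the boundary is derived in Appendix \ref{sec:appendix}.

\section{Two lemmas in finite dimensions} \label{sec:rl}

The first lemma is the classical construction of a potential on a weighted graph.

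\begin{lemma} \label{lem:weights}
Under the assumptions of Theorem \ref{thm:cycle} there are $\sigma_1,\ldots,\sigma_\ell\ge1$ such that $\alpha_{ij}\sigma_i+\beta_{ij}\sigma_j<p\sigma_i$ for all $i\ne j$.
\end{lemma}

\begin{proof}
There are finitely many cycles, so we can choose $c>1$ such that the numbers $\theta_{ij}:=c\beta_{ij}/(p-\alpha_{ij})$ have product at most $1$ along each of them. To a path $i_0,\ldots,i_m$, in which consecutive indices differ, assign the weight $\theta_{i_0i_1}\cdots\theta_{i_{m-1}i_m}$, equal to $1$ if $m=0$. Deleting a cycle from a path does not decrease its weight. So the paths starting at $i$ have a maximal weight $\sigma_i\ge1$. Placing $i$ in front of an optimal path from $j$ gives $\sigma_i\ge\theta_{ij}\sigma_j>\beta_{ij}\sigma_j/(p-\alpha_{ij})$.
\end{proof}

For $s\in[0,\infty)^3$ set $g_i(s):=s_i^p-a(s_is_{i'})^{p/2}-b(s_is_{i''})^{p/2}$ and
\[
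F(s):=\sum_{i=1}^3(s_{i''}-s_{i'})g_i(s),\qquad Q(s):=\sum_{i=1}^3\sqrt{s_is_{i'}}\,\big(\sqrt{s_{i'}}-\sqrt{s_{i''}}\big)^2.
\]
These functions are homogeneous of degree $p+1$ and $2$ respectively. Let $\Sigma$ be the triangle $\{s\in[0,\infty)^3:s_1+s_2+s_3=1\}$, let $\bar s$ be its barycenter, and let $\Sigma_*:=\{s\in\Sigma:\max_is_i\ge\frac12\}$.

\begin{lemma} \label{lem:Q}
\begin{itemize}
\item[$(i)$] The zeros of $Q$ in $\Sigma$ are $\bar s$ and the three vertices.
\item[$(ii)$] Given $A>1$ and $\eta>0$, if $p-1$ and $b$ are small enough and $A^{-1}\le a\le A$, then
\[
F\ge\tfrac a2Q\ \text{ on }\Sigma\smallsetminus\Sigma_*\qquad\text{and}\qquad F\ge\tfrac a2Q-\eta\ \text{ on }\Sigma_*.
\]
\end{itemize}
\end{lemma}

\begin{proof}
$(i):$ If all $s_i$ are positive, then $Q(s)=0$ exactly when they are equal. If $s_{i''}=0$, then $Q(s)=s_i^{1/2}s_{i'}^{3/2}$.

$(ii):$ Put $x_i:=\sqrt{s_i}$. Since $\sum_i(s_{i''}-s_{i'})s_i=0$, for $p=1$ and $b=0$ we have
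\[
F(s)=a\sum_{i=1}^3x_ix_{i'}(x_{i'}^2-x_{i''}^2)=aQ(s)+2ax_1x_2x_3\sum_{i=1}^3(x_{i'}-x_{i''})=aQ(s).
\]
Hence, as $(p,b)\to(1,0)$, the function $F-aQ$ tends to $0$ uniformly on $\Sigma$, and in $\cC^2$ on a fixed neighborhood of $\bar s$. Both limits are uniform in $a\le A$. This gives the second inequality. By $(i)$, it also gives the first one outside any fixed neighborhood of $\bar s$.

For all values of the parameters we may write
\[
F(s)=\sum_{i=1}^3(s_{i''}-s_{i'})(g_i(s)-g_1(s)),
\]
and both factors in each term vanish at $\bar s$. So $F-aQ$ and its gradient vanish at $\bar s$, and $|F-aQ|\le o(1)|s-\bar s|^2$ near $\bar s$ as $(p,b)\to(1,0)$. Since $Q(s)\ge c|s-\bar s|^2$ for $s\in\Sigma$ near $\bar s$, the first inequality holds there too.
\end{proof}

\section{A product of annuli} \label{sec:degree}

We write $|\cdot|_\infty$ for the supremum norm, and $\psi$ for the solution of $-\Delta\psi=1$ in $\Omega$, $\psi=0$ on $\partial\Omega$. Let
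\[
\mathcal P:=\{w\in\cC^2(\ol\Omega):w\ge0,\ w=0\text{ on }\partial\Omega\}.
\]
Functions in $\mathcal P$ are extended by $0$ outside $\Omega$.

The equations in \eqref{eq:system} are understood in the sense of distributions, with $f_i(u)\in L^1_{loc}(\Omega)$. As $\lambda_{ij}<0$, a solution satisfies $0\le u_i\le\mu_i(-\Delta)^{-1}u_i^p$. Because $p$ is subcritical, the usual bootstrap bounds $|u_i|_\infty$ in terms of the $H^1_0$-norm of $u_i$, independently of the couplings. Then $u\in\mathcal P^\ell$ by elliptic regularity, and
\begin{equation} \label{eq:lower}
u_i\le\mu_i|u_i|_\infty^p\,\psi,\qquad\text{hence}\qquad\mu_i|u_i|_\infty^{p-1}|\psi|_\infty\ge1\quad\text{if }u_i\not\equiv0.
\end{equation}
The inequalities \eqref{eq:lower} also hold for the solutions of
\begin{equation} \label{eq:t}
-\Delta u_i=\mu_iu_i^p+t\sum_{j\ne i}\lambda_{ij}u_i^{\alpha_{ij}}u_j^{\beta_{ij}}=:f_{t,i}(u),\qquad u\in\mathcal P^\ell,\quad 0\le t\le1.
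\end{equation}

We shall use the following consequence of the interior and boundary $W^{2,s}$-estimates \cite[Theorems 9.11 and 9.13]{gt}.
\begin{itemize}
\item[$(E)$] Let $x_n\in\Omega$, let $\vr_n>0$ be bounded and put $\Omega_n:=(\Omega-x_n)/\vr_n$. Along a subsequence, $\Omega_n$ converges locally smoothly to a domain $D$. This is $\R^N$ or a half-space if $\vr_n\to0$, and a dilated translate of $\Omega$ otherwise. Suppose that $v_n\in\cC^2(\ol\Omega_n)$ vanishes on $\partial\Omega_n$ and that $v_n$, $\Delta v_n$ are uniformly bounded on bounded sets. Then a subsequence converges in $\cC^1$ on bounded sets, up to the boundary (in charts which flatten it). The limit vanishes on $\partial D$ and lies in $W^{2,s}_{loc}(\ol D)$ for all $s<\infty$.
\end{itemize}

\begin{lemma} \label{lem:scalar}
There is $\eps=\eps(\Omega,p)>0$ such that no $w\in\mathcal P$ and $\mu>0$ satisfy
\[
\eps\mu|w|_\infty^{p-1}\ge1\qquad\text{and}\qquad|\Delta w+\mu w^p|_\infty\le\eps\mu|w|_\infty^p.
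\]
\end{lemma}

\begin{proof}
Suppose $w_n,\mu_n$ satisfy these inequalities with $\eps=1/n$. Let $x_n$ be a maximum point of $w_n$, and put
\[
\vr_n:=(\mu_n|w_n|_\infty^{p-1})^{-1/2},\qquad v_n(y):=w_n(x_n+\vr_ny)/|w_n|_\infty.
\]
Then $\vr_n\to0$, $0\le v_n\le1=v_n(0)$ and $|\Delta v_n+v_n^p|\le1/n$. By $(E)$ and Schauder estimates we obtain a classical solution $v\ge0$ of $-\Delta v=v^p$ with $v(0)=1$, either in $\R^N$ or in a half-space with zero boundary values. For subcritical $p$ there is no such solution \cite[Theorems 1.2 and 1.3]{gs}.
\end{proof}

From now on $\eps$ denotes this constant.

\begin{proposition} \label{prop:degree}
Let $R_i>0$ satisfy $\eps\mu_iR_i^{p-1}\ge1$ for $i=1,\ldots,\ell$. If \eqref{eq:t} has no solution with $\max_i|u_i|_\infty/R_i=1$ for any $t\in[0,1]$, then \eqref{eq:system} is solvable.
\end{proposition}

\begin{proof}
Let $X:=\{w\in\cC(\ol\Omega):w=0\text{ on }\partial\Omega\}$, and let $X_R$ be the open ball of radius $R$ about $0$ in $X$. Define a compact homotopy $K_t:X^\ell\to X^\ell$ by
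\[
K_{t,i}(u):=(-\Delta)^{-1}f_{t,i}(u_1^+,\ldots,u_\ell^+).
\]
If $u=K_t(u)$, then $u_i$ is harmonic in $\{u_i<0\}$, so this set is empty and $u$ solves \eqref{eq:t}. Choose $0<r<\min_iR_i$ with $\mu_ir^{p-1}|\psi|_\infty<1$ for all $i$, and put
\[
\mathcal O:=\prod_{i=1}^\ell\big(X_{R_i}\smallsetminus\ol X_r\big).
\]
By \eqref{eq:lower} and our hypothesis, $K_t$ has no fixed point on $\partial\mathcal O$. Since $K_{0,i}$ depends only on $u_i$, the homotopy and product properties of the Leray--Schauder degree give
\[
\deg(I-K_1,\mathcal O,0)=\prod_{i=1}^\ell\big(\deg(I-K_{0,i},X_{R_i},0)-\deg(I-K_{0,i},X_r,0)\big).
\]

The scalar degrees are computed as in \cite{dln}. By the choice of $r$, the map $\tau K_{0,i}$ has no fixed point on $\partial X_r$ for $\tau\in[0,1]$. So the degree on $X_r$ is $1$. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$, and take $\tau_0>\max_{s\ge0}(\lambda_1s-\mu_is^p)$. The solutions $w\in X$ of
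\[
-\Delta w=\mu_i(w^+)^p+\tau,\qquad0\le\tau\le\tau_0,
\]
are uniformly bounded by Lemma \ref{lem:scalar}. Testing with the first eigenfunction shows that there is none for $\tau=\tau_0$. So the degree of $I-K_{0,i}$ on large balls is $0$. By Lemma \ref{lem:scalar} again, $K_{0,i}$ has no fixed point outside $X_{R_i}$, and therefore the degree on $X_{R_i}$ is $0$ as well.

Hence $\deg(I-K_1,\mathcal O,0)=(-1)^\ell$. A fixed point of $K_1$ in $\mathcal O$ has no trivial component, so it solves \eqref{eq:system}.
\end{proof}

The following criterion places no restriction on the exponents.

\begin{corollary} \label{cor:criterion}
The system \eqref{eq:system} is solvable if there are $R_1,\ldots,R_\ell>0$ with
\begin{equation} \label{eq:criterion}
R_i+\sum_{j\ne i}|\lambda_{ij}|R_i^{\alpha_{ij}}R_j^{\beta_{ij}}\le\eps\mu_iR_i^p\qquad\text{for all }i.
\end{equation}
\end{corollary}

\begin{proof}
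Clearly $\eps\mu_iR_i^{p-1}\ge1$. Suppose $u$ solves \eqref{eq:t}, $|u_j|_\infty\le R_j$ for all $j$, and $|u_i|_\infty=R_i$ for some $i$. Then $|\Delta u_i+\mu_iu_i^p|\le\eps\mu_i|u_i|_\infty^p$, contrary to Lemma \ref{lem:scalar}. So Proposition \ref{prop:degree} applies.
\end{proof}

\section{Proofs of Theorems \ref{thm:cycle} and \ref{thm:weak}} \label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
Let $R_i:=T^{\sigma_i}$ with $\sigma_i$ as in Lemma \ref{lem:weights}. Every power of $T$ on the left-hand side of \eqref{eq:criterion} has exponent less than $p\sigma_i$. So \eqref{eq:criterion} holds for large $T$.
\end{proof}

\begin{remark}
$(a)$ If the products in \eqref{eq:cycle} are only assumed to be at most $1$, the proof of Lemma \ref{lem:weights} with $c=1$ gives $\alpha_{ij}\sigma_i+\beta_{ij}\sigma_j\le p\sigma_i$. Then \eqref{eq:system} is still solvable provided that $\sum_{j\ne i}|\lambda_{ij}|<\eps\mu_i$ for all $i$.

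$(b)$ In Theorem \ref{thm:cycle} one may allow $\lambda_{ij}$ to have either sign for those pairs with $\alpha_{ij}>1$. Only the choice of $r$ in Proposition \ref{prop:degree} changes. A fixed point in $\ol{\mathcal O}$ with $|u_i|_\infty=r$ would satisfy
\[
r\le|\psi|_\infty\Big(\mu_ir^p+\sum_{j\ne i}\lambda_{ij}^+r^{\alpha_{ij}}R_j^{\beta_{ij}}\Big),
\]
which is false for small $r$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
$(i):$ By Proposition \ref{prop:degree} it suffices to bound the solutions of \eqref{eq:t} uniformly in $t$. Put
\[
z_i:=\frac{u_i}{\xi_i},\qquad m_i:=\mu_i\xi_i^{p-1},\qquad c_{ij}:=\frac{|\lambda_{ij}|\xi_i^{\alpha_{ij}}\xi_j^{\beta_{ij}}}{\mu_i\xi_i^p}.
\]
Then $\sum_{j\ne i}c_{ij}<1$ by \eqref{eq:weak}. Young's inequality gives $z_i^{\alpha_{ij}}z_j^{\beta_{ij}}\le\frac{\alpha_{ij}}pz_i^p+\frac{\beta_{ij}}pz_j^p+1$, so
\[
-\frac{\Delta z_i}{m_i}=z_i^p-t\sum_{j\ne i}c_{ij}z_i^{\alpha_{ij}}z_j^{\beta_{ij}}\ge z_i^p-\sum_{j=1}^\ell P_{ij}z_j^p-1,
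\]
where $P_{ii}:=\sum_{j\ne i}c_{ij}\alpha_{ij}/p$ and $P_{ij}:=c_{ij}\beta_{ij}/p$ for $j\ne i$. The nonnegative matrix $P$ has row sums less than $1$. Hence the row vector $k:=(1,\ldots,1)\sum_{n\ge0}P^n$ has positive entries and satisfies $k(I-P)=(1,\ldots,1)$. For $w:=\sum_ik_iz_i/m_i$ we obtain
\[
cw^p-C\le-\Delta w\le Cw^p,
\]
with $c,C>0$ independent of $u$ and $t$.

Suppose $|w_n|_\infty\to\infty$ for a sequence of such functions. Rescale at a maximum point as in Lemma \ref{lem:scalar}, with $\vr_n:=|w_n|_\infty^{(1-p)/2}$. By $(E)$ we find a half-space $H\subset D$ and a function $v\in W^{2,s}_{loc}(\ol H)$ with $v\ge0$, $v\not\equiv0$ and $-\Delta v\ge cv^p$ in $H$. This is known to be impossible for $p\le\frac{N+1}{N-1}$, cf.\ \cite{bcn}, and we recall why.

Choose coordinates so that $H=\{y_N>0\}$. Let $p':=p/(p-1)$ and $\varphi_R(y):=y_N\zeta(|y|/R)^{2p'}$, where $\zeta\ge0$ is a smooth cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\Delta\varphi_R=0$ for $|y|<R$, and $|\Delta\varphi_R|\le CR^{-2}y_N\zeta(|y|/R)^{2p'/p}$. On $\partial H$ we have $v\ge0$, $\varphi_R=0$ and $\partial_{y_N}\varphi_R\ge0$. So Green's formula and H\"older's inequality yield
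\[
c\int_Hv^p\varphi_R\le\int_Hv|\Delta\varphi_R|\le CR^{\frac{N+1}{p'}-2}\Big(\int_{H\cap\{|y|>R\}}v^p\varphi_R\Big)^{1/p}.
\]
The exponent of $R$ is nonpositive, so $\int_Hv^py_N<\infty$. Then the right-hand side tends to $0$ as $R\to\infty$, and $v\equiv0$, a contradiction.

$(ii):$ Consider the box $\prod_i[r,T\xi_i]$ with $r>0$ small and $T$ large. On the face $s_i=r$ we have $f_i(s)\le\mu_ir^p<s_i$. On the face $s_i=T\xi_i$ we have $f_i(s)\ge f_i(T\xi)=T^pf_i(\xi)>s_i$. By the Poincar\'e--Miranda theorem, $f(s)=s$ at some point $s$ of the box. Let $U\in\mathcal P$ be a positive solution of $-\Delta U=U^p$. By homogeneity, $(s_1U,\ldots,s_\ell U)$ solves \eqref{eq:system}.

$(iii):$ If both couplings have degree $p$, use $(ii)$. Otherwise \eqref{eq:cycle} holds and Theorem \ref{thm:cycle} applies.
\end{proof}

\section{Synchronized solutions} \label{sec:sync}

Here we prove Theorem \ref{thm:cyclic}. Fix $\Omega$, $\ell\ge3$ and $A$, and assume $p\le2$, $b\le1$ and $A^{-1}\le a\le A$. Constants in this section do not depend on $p,a,b$ or on the solution. We need the following known estimate, whose proof is recalled in Appendix \ref{sec:appendix}.

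\begin{lemma} \label{lem:harnack}
There is $\Lambda=\Lambda(\Omega)\ge2$ with the following property. If $w\in\mathcal P$, $x\in\ol\Omega$, $r>0$ and $|\Delta w|\le\Gamma r^{-2}w$ in $\Omega\cap B_{\Lambda r}(x)$, then
\[
\sup_{B_r(x)}w\le C\sup_{B_{r/2}(x)}w,\qquad C=C(\Omega,\Gamma)\ge1.
\]
\end{lemma}

For a solution $u$ of \eqref{eq:cyclic} put $S:=u_1+u_2+u_3$ and $W:=u_1+\cdots+u_\ell$. There is $\Gamma=\Gamma(A,\ell)$ such that
\begin{equation} \label{eq:SW}
\sum_{i=1}^3|\Delta u_i|\le\Gamma W^{p-1}S,\qquad\sum_{i=1}^\ell|\Delta u_i|\le\Gamma W^p.
\end{equation}
In particular, $S$ and $W$ are positive in $\Omega$ by the strong maximum principle.

As no a priori bound is available, we work on a variable length scale. For $x\in\ol\Omega$ let $\vr(x)$ be the unique positive number such that
\[
\vr(x)^2\sup_{B_{\vr(x)}(x)}W^{p-1}=1.
\]
Since $B_{\vr(x)}(x)\subset B_{\vr(x)+|x-y|}(y)$, for $x,y\in\ol\Omega$ we have
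\begin{equation} \label{eq:rho}
|\vr(x)-\vr(y)|\le|x-y|,\qquad\text{and clearly}\qquad W(x)^{p-1}\le\vr(x)^{-2}.
\end{equation}
Moreover, $\vr\le\max\{\operatorname{diam}\Omega,|\psi|_\infty^{1/2}\}$ by \eqref{eq:lower}.

The next lemma takes the place of the doubling lemma of \cite{pqs}. For $p$ near $1$ it gives control around every point, and not only around selected ones.

\begin{lemma} \label{lem:slow}
For each $L\ge\Lambda$ there is $p_L>1$ such that, if $p\le p_L$, then every $x\in\ol\Omega$ satisfies
\begin{equation} \label{eq:good}
\vr(y)\ge\tfrac12\vr(x)\qquad\text{for all }y\in\ol\Omega\cap B_{L\vr(x)}(x).
\end{equation}
\end{lemma}

\begin{proof}
Call $x$ \emph{good} if \eqref{eq:good} holds. If $x$ is good, then $|\Delta W|\le4\Gamma\vr(x)^{-2}W$ in $\Omega\cap B_{\Lambda\vr(x)}(x)$ by \eqref{eq:SW} and \eqref{eq:rho}. So Lemma \ref{lem:harnack} gives
\[
\sup_{B_{\vr(x)/2}(x)}W^{p-1}\ge C^{1-p}\vr(x)^{-2}.
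\]
If $|y-x|\le\vr(x)/2$ and $\vr(y)\ge\vr(x)$, then $B_{\vr(x)/2}(x)\subset B_{\vr(y)}(y)$, so the left-hand side is at most $\vr(y)^{-2}$. It follows that
\begin{equation} \label{eq:step}
\vr(y)\le C^{(p-1)/2}\vr(x)\qquad\text{if $x$ is good, }y\in\ol\Omega,\ |y-x|\le\tfrac12\vr(x).
\end{equation}

Suppose some points are not good, and let $\vr_*>0$ be the infimum of $\vr$ over them. Choose such a point $x$ with $\vr_*\le\vr(x)<\frac32\vr_*$. There is $y\in\ol\Omega$ with $|x-y|<\frac32L\vr_*$ and $\vr(y)<\frac34\vr_*$. Join $y$ to $x$ by a curve in $\ol\Omega$ of length at most $C_\Omega|x-y|$, where $C_\Omega$ depends only on $\Omega$. This curve has a subarc along which $\vr$ goes from $\frac34\vr_*$ to $\frac78\vr_*$ while staying between these two values. All points of the subarc are good. Divide it into $k:=\lceil4C_\Omega L\rceil$ pieces of length at most $\frac38\vr_*$ and apply \eqref{eq:step} to each piece. We get $\frac76\le C^{k(p-1)/2}$, which is false for $p$ close to $1$.
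\end{proof}

Define
\[
G:=S^{p-1}Q(u_1,u_2,u_3),\qquad\Omega_*:=\{x\in\Omega:\max_{i\le3}u_i(x)\ge\tfrac12S(x)\}.
\]
We show that $G$ cannot be small near a point where one of the three species dominates. This is where it matters that no component of $u$ is trivial.

\begin{lemma} \label{lem:local}
There are $L\ge\Lambda$ and $c>0$ such that, if $p-1$ and $b$ are small enough, every solution of \eqref{eq:cyclic} satisfies
\[
\int_{\Omega\cap B_{L\vr(x)}(x)}G\ge c\,\vr(x)^NS(x)^{p+1}\qquad\text{for all }x\in\Omega_*.
\]
\end{lemma}

\begin{proof}
Otherwise there are $p_n\to1$, $b_n\to0$, $a_n\to a>0$, corresponding solutions $u_n$, and points $x_n$ in the associated sets $\Omega_*$ at which the inequality fails with $L=n$ and $c=1/n$. Let $\vr_n$ be the length scale of $u_n$ at $x_n$, and put
\[
s_n:=\sup_{B_{\vr_n}(x_n)}S_n,\qquad m_n:=\sup_{B_{\vr_n}(x_n)}W_n,\qquad\kappa_n:=\vr_n^2s_n^{p_n-1}=\Big(\frac{s_n}{m_n}\Big)^{p_n-1}.
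\]
We may assume $\kappa_n\to\kappa\in[0,1]$. On $\Omega_n:=(\Omega-x_n)/\vr_n$ define
\[
v_{n,i}(y):=\frac{u_{n,i}(x_n+\vr_ny)}{s_n}\quad(i\le3),\qquad v_{n,k}(y):=\frac{u_{n,k}(x_n+\vr_ny)}{m_n}\quad(k\ge4),
\]
and $V_n:=v_{n,1}+v_{n,2}+v_{n,3}$. Since $S_n(x_n)\le s_n$, our assumption gives
\begin{equation} \label{eq:small}
\int_{\Omega_n\cap B_n(0)}V_n^{p_n-1}Q(v_{n,1},v_{n,2},v_{n,3})\le\frac1n.
\end{equation}

For each fixed $R$, Lemma \ref{lem:slow} and \eqref{eq:rho} show that $\vr_n^2W_n^{p_n-1}\le4$ in $B_{R\vr_n}(x_n)$ for large $n$. By \eqref{eq:SW} we may therefore apply Lemma \ref{lem:harnack} to $S_n$ and to $W_n$ with $r=2\vr_n,4\vr_n,\ldots$, any fixed number of times. It follows that $v_n$ is uniformly bounded on bounded sets, and by \eqref{eq:SW} so is $\Delta v_n$. By $(E)$, a subsequence converges to a nonnegative solution of
\[
-\Delta v_i=\kappa\big(v_i-a\sqrt{v_iv_{i'}}\big)\quad(i\le3),\qquad-\Delta v_k=v_k\quad(k\ge4)
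\]
in $D$ which vanishes on $\partial D$.

The function $V:=v_1+v_2+v_3$ satisfies $\sup_{D\cap B_1(0)}V=1$ and $|\Delta V|\le CV$. So $V>0$ in $D$, and by Hopf's lemma its normal derivative does not vanish on $\partial D$. Fatou's lemma and \eqref{eq:small} give $Q(v_1,v_2,v_3)\equiv0$. As $D$ is connected, Lemma \ref{lem:Q}$(i)$ shows that
\[
(v_1,v_2,v_3)=V\omega,
\]
where the constant vector $\omega$ is $\bar s$ or a vertex of $\Sigma$.

On bounded sets, $v_{n,i}-\omega_iV_n$ tends to $0$ in $\cC^1$ and vanishes on $\partial\Omega_n$, while $V_n\ge c\min\{1,\operatorname{dist}(\cdot,\partial\Omega_n)\}$ for large $n$. Hence, for each $R$,
\begin{equation} \label{eq:ratio}
\sup_{\Omega_n\cap B_R(0)}\Big|\frac{v_{n,i}}{V_n}-\omega_i\Big|\to0,\qquad i=1,2,3.
\end{equation}
By the choice of $x_n$ we have $\max_{i\le3}v_{n,i}(0)\ge\frac12V_n(0)$, so $\omega$ is a vertex. By cyclic symmetry we may assume $\omega=(1,0,0)$.

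\medskip

\noindent\emph{Case 1. $D$ is bounded.} Then \eqref{eq:ratio} shows that $u_{n,3}/u_{n,1}\to0$ uniformly in $\Omega$. So, for large $n$,
\[
-\Delta u_{n,3}\le u_{n,3}^{p_n/2}\big(u_{n,3}^{p_n/2}-a_nu_{n,1}^{p_n/2}\big)\le0\qquad\text{in }\Omega.
\]
This forces $u_{n,3}\equiv0$, a contradiction.

\medskip

\noindent\emph{Case 2. $D$ is $\R^N$ or a half-space.} If $-\Delta h=\lambda h$ has a nontrivial nonnegative solution in $D$, then $\lambda$ does not exceed the first Dirichlet eigenvalue of any ball in $D$, so $\lambda\le0$. Applying this to $v_1=V$ and to $v_k$, we find that $\kappa=0$ and $v_k\equiv0$ for all $k\ge4$. Since $s_n/m_n\le\kappa_n$, we obtain
\[
1=\sup_{B_{\vr_n}(x_n)}\frac{W_n}{m_n}\le\frac{s_n}{m_n}+\sum_{k\ge4}\sup_{\Omega_n\cap B_1(0)}v_{n,k}\to0,
\]
again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
Take $L$ and $c$ from Lemma \ref{lem:local}, and let $p-1$ and $b$ be so small that Lemmas \ref{lem:slow} and \ref{lem:local} apply with this $L$. If $x,y\in\Omega$ and $|x-y|<L\vr(x)$, then \eqref{eq:rho} and \eqref{eq:good} give
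\[
\frac{\vr(y)}{1+L}\le\vr(x)\le2\vr(y),\qquad\text{hence}\qquad|x-y|<2L\vr(y).
\]
So Lemma \ref{lem:local} and Fubini's theorem yield
\begin{equation} \label{eq:fubini}
\int_{\Omega_*}S^{p+1}\le\frac1c\io G(y)\int_{\{x\in\Omega:\,|x-y|<L\vr(x)\}}\frac{dx}{\vr(x)^N}\,dy\le C_*\io G,
\end{equation}
where $C_*:=c^{-1}|B_1(0)|\,(2L(1+L))^N$.

For $i=1,2,3$, multiply the $i$-th equation in \eqref{eq:cyclic} by $u_{i''}-u_{i'}$, integrate and add. The gradient terms cancel. So do the terms containing $u_j$ with $j\ge4$, because $\sum_i(u_{i''}-u_{i'})u_i=0$. What remains is
\[
\io F(u_1,u_2,u_3)=0.
\]
Apply Lemma \ref{lem:Q}$(ii)$ with $\eta:=(4AC_*)^{-1}$, decreasing $p-1$ and $b$ if necessary. By homogeneity and \eqref{eq:fubini},
\[
0\ge\frac a2\io G-\eta\int_{\Omega_*}S^{p+1}\ge\frac1{4A}\io G.
\]
Hence $G\equiv0$. Then $\Omega_*$ is empty by Lemma \ref{lem:local}, and Lemma \ref{lem:Q}$(i)$ gives $u_1=u_2=u_3$.

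$(i):$ We now have $-\Delta u_1\le(1-a-b)u_1^p$. If $a+b\ge1$, the maximum principle gives $u_1\equiv0$, which is excluded.

$(ii):$ Here $f_i=g_i$. If $\xi_i$ is the smallest entry of $\xi\in(0,\infty)^3$, then $g_i(\xi)\le(1-a-b)\xi_i^p$, with equality for $\xi=(1,1,1)$. So \eqref{eq:weak} is equivalent to $a+b<1$. The claim follows from $(i)$ and Theorem \ref{thm:weak}$(ii)$.
\end{proof}

\section{Strong competition} \label{sec:strong}

In this section $\alpha_{ij}=\alpha>1$, $\beta_{ij}=\beta$ and $\lambda_{ij}=-a\le-1$. Constants may depend on $\Omega,p,\ell,\mu_i,\alpha,\beta$, but not on $a$ or on the solution. Put
\[
\nu:=N(p-1),\qquad k:=\nu+\frac{\beta+\nu}{\alpha-1},\qquad\gamma:=p-\alpha+\beta(k+p-1).
\]

\begin{proposition} \label{prop:strong}
If $u$ solves \eqref{eq:system} and $M:=\max_i|u_i|_\infty$, then
\[
a^{1-\frac\beta{\alpha-1}}\le CM^\gamma.
\]
\end{proposition}

\begin{proof}
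We first bound each component from below. Let $M_j:=|u_j|_\infty$ and $\Omega_j:=\{u_j>M_j/2\}$. By \eqref{eq:lower}, $M\ge M_j\ge c$. Since $-\Delta u_j\le\mu_jM_j^p$, the Aleksandrov maximum principle \cite[Theorem 9.1]{gt} in $\Omega_j$ gives $M_j/2\le CM_j^p|\Omega_j|^{1/N}$. Hence $|\Omega_j|\ge cM^{-\nu}$.

Fix a concave function $\phi\in\cC^2([0,\infty))$ with $\phi(0)=0$, $0\le\phi'\le1$ and $\phi=\frac12$ on $[1,\infty)$. For $0<\tau\le M_j/2$ set
\[
h:=\tau\phi(u_j/\tau)+\ell aM^\beta\tau^\alpha\psi\in\mathcal P.
\]
We have $-\Delta u_j\ge-\ell aM^\beta u_j^\alpha$, and $\phi'(u_j/\tau)=0$ where $u_j\ge\tau$. So $h$ is superharmonic. The uniform Hopf lemma \cite[Lemma 3.2]{bc} states that such a function satisfies $h\ge c\,d\io(-\Delta h)d$, where $d$ is the distance to $\partial\Omega$ and $c=c(\Omega)>0$. As $d$ is comparable to $\psi$,
\[
h\ge c\,\psi\io(-\Delta h)\psi=c\,\psi\io h\ge\tfrac c2\tau|\Omega_j|\psi\ge c_1\tau M^{-\nu}\psi.
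\]
Since $u_j\ge\tau\phi(u_j/\tau)$, it follows that
\[
u_j\ge\big(c_1M^{-\nu}-\ell aM^\beta\tau^{\alpha-1}\big)\tau\psi.
\]
Take $\tau:=c_2(aM^{\beta+\nu})^{-1/(\alpha-1)}$. Because $a\ge1$ and $M\ge M_j\ge c$, we can fix $c_2>0$ so small that $\tau\le M_j/2$ and $\ell c_2^{\alpha-1}\le c_1/2$. Then
\begin{equation} \label{eq:below}
u_j\ge c\,a^{-\frac1{\alpha-1}}M^{-k}\psi\qquad\text{in }\Omega,\quad j=1,\ldots,\ell.
\end{equation}

Now choose $i$ and $x_0\in\Omega$ with $u_i(x_0)=M$, and let $j\ne i$. By \eqref{eq:lower}, $\psi(x_0)\ge cM^{1-p}$. As $-\Delta u_i(x_0)\ge0$, the $i$-th equation and \eqref{eq:below} give
\[
\mu_iM^p\ge aM^\alpha u_j(x_0)^\beta\ge c\,a^{1-\frac\beta{\alpha-1}}M^{\alpha-\beta(k+p-1)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
$(i):$ If $\alpha=q-\beta$ and $\beta\to0$, then $\gamma\to p-q<0$. So $\gamma<0$ and $\beta<\alpha-1$ for small $\beta$. Since $M\ge c$, Proposition \ref{prop:strong} gives an upper bound for $a$.

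$(ii):$ By Proposition \ref{prop:strong} and the bound $M\ge c$, we must have $\max_i|u_{n,i}|_\infty\to\infty$. As noted in Section \ref{sec:degree}, a bound in $H^1_0(\Omega)^\ell$ along a subsequence would give an $L^\infty$-bound independent of $a_n$.
\end{proof}

Theorem \ref{thm:cyclic} uses both a cycle of length three and the closeness of $p$ to $1$, while Theorem \ref{thm:strong}$(i)$ needs $\alpha>p$. Neither argument decides the following question.

\begin{problem} \label{pb}
Let $\alpha_{ij}+\beta_{ij}=p$ for all $i\ne j$. Is \eqref{eq:system} solvable for all $\lambda_{ij}<0$ when $\ell=2$? If $\ell\ge3$, are there systems without solutions for every subcritical $p$?
\end{problem}

\appendix
\section{Appendix} \label{sec:appendix}

We prove Lemma \ref{lem:harnack} by a standard argument for Carleson-type estimates. If $r>2\operatorname{diam}\Omega$, the two suprema coincide. So let $r\le2\operatorname{diam}\Omega$ and put $\theta(y):=\min\{1,\operatorname{dist}(y,\partial\Omega)/r\}$. As $\Omega$ is smooth, bounded and connected, there are $\Lambda\ge2$ and $C_0$, depending only on $\Omega$, such that:
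\begin{itemize}
\item[$(a)$] $\Omega\cap B_{r/2}(x)$ contains a point $z$ with $\theta(z)\ge1/C_0$;
\item[$(b)$] each $y\in\Omega\cap B_{2r}(x)$ is linked to $z$ by a chain of at most $C_0(1+|\log\theta(y)|)$ consecutively overlapping balls of radius at most $r$, whose fourfold dilates lie in $\Omega\cap B_{\Lambda r}(x)$;
\item[$(c)$] $\int_{\Omega\cap B_{2r}(x)}\theta^{-1/2}\le C_0r^N$.
\end{itemize}
For small $r$ these facts are seen by flattening the boundary. For the remaining $r$ one takes $\Lambda$ so large that $\Omega\subset B_{\Lambda r}(x)$.

In $\Omega\cap B_{\Lambda r}(x)$ the function $w$ solves an equation $\Delta w+hw=0$ with $|h|\le\Gamma r^{-2}$. Applying Harnack's inequality \cite[Theorem 8.20]{gt} along the chain in $(b)$ gives
\[
w(y)\le C\theta(y)^{-m}w(z)\qquad\text{for all }y\in\Omega\cap B_{2r}(x),
\]
where $C$ and $m\ge1$ depend only on $\Omega$ and $\Gamma$. The extension of $w$ by zero satisfies $-\Delta w\le\Gamma r^{-2}w$ weakly in $B_{2r}(x)$. The local maximum principle for subsolutions holds with any exponent $s>0$ \cite[Theorem 4.1]{hl}. Taking $s:=1/(2m)$ and using $(c)$, we conclude that
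\[
\sup_{B_r(x)}w\le C\Big(r^{-N}\int_{B_{2r}(x)}w^s\Big)^{1/s}\le Cw(z)\le C\sup_{B_{r/2}(x)}w.
\]

\begin{thebibliography}{99}

\bibitem{bcn} H. Berestycki, I. Capuzzo-Dolcetta, L. Nirenberg: Superlinear indefinite elliptic problems and nonlinear Liouville theorems. Topol. Methods Nonlinear Anal. 4 (1994), 59--78.

\bibitem{by} F. Bian, H. Yang: On the sharpness of a Liouville exponent in a competitive elliptic Schr\"odinger system. arXiv:2611.11198.

\bibitem{bc} H. Brezis, X. Cabr\'e: Some simple nonlinear PDE's without solutions. Boll. Unione Mat. Ital. (8) 1-B (1998), 223--262.

\bibitem{cs0} M. Clapp, A. Szulkin: A simple variational approach to weakly coupled competitive elliptic systems. NoDEA Nonlinear Differential Equations Appl. 26 (2019), Paper No. 26.

\bibitem{cs} M. Clapp, A. Szulkin: Non-variational weakly coupled elliptic systems. arXiv:2105.01493.

\bibitem{cs2} M. Clapp, A. Szulkin: Normalized solutions to a non-variational Schr\"odinger system. arXiv:2201.09705.

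\bibitem{ctv} M. Conti, S. Terracini, G. Verzini: Nehari's problem and competing species systems. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 19 (2002), 871--888.

\bibitem{da} E.N. Dancer: Real analyticity and non-degeneracy. Math. Ann. 325 (2003), 369--392.

\bibitem{dww} E.N. Dancer, J. Wei, T. Weth: A priori bounds versus multiple existence of positive solutions for a nonlinear Schr\"odinger system. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 27 (2010), 953--969.

\bibitem{dln} D.G. de Figueiredo, P.-L. Lions, R.D. Nussbaum: A priori estimates and existence of positive solutions of semilinear elliptic equations. J. Math. Pures Appl. 61 (1982), 41--63.

\bibitem{gs} B. Gidas, J. Spruck: A priori bounds for positive solutions of nonlinear elliptic equations. Comm. Partial Differential Equations 6 (1981), 883--901.

\bibitem{gt} D. Gilbarg, N.S. Trudinger: Elliptic partial differential equations of second order. Springer, Berlin, 2001.

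\bibitem{hl} Q. Han, F. Lin: Elliptic partial differential equations, 2nd ed. Courant Lecture Notes 1, Amer. Math. Soc., Providence, 2011.

\bibitem{imr} G. Infante, G. Mascali, J. Rodr\'iguez-L\'opez: An existence result in annular regions times conical shells and its application to nonlinear Poisson systems. arXiv:2411.08713.

\bibitem{ml} R.M. May, W.J. Leonard: Nonlinear aspects of competition between three species. SIAM J. Appl. Math. 29 (1975), 243--253.

\bibitem{mss} A. Montaru, B. Sirakov, Ph. Souplet: Proportionality of components, Liouville theorems and a priori estimates for noncooperative elliptic systems. Arch. Ration. Mech. Anal. 213 (2014), 129--169.

\bibitem{pqs} P. Pol\'a\v{c}ik, P. Quittner, Ph. Souplet: Singularity and decay estimates in superlinear problems via Liouville-type theorems, I. Duke Math. J. 139 (2007), 555--579.

\bibitem{pr} R. Precup: A vector version of Krasnosel'ski\u{\i}'s fixed point theorem in cones and positive periodic solutions of nonlinear systems. J. Fixed Point Theory Appl. 2 (2007), 141--151.

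\bibitem{ttvw} H. Tavares, S. Terracini, G. Verzini, T. Weth: Existence and nonexistence of entire solutions for non-cooperative cubic elliptic systems. Comm. Partial Differential Equations 36 (2011), 1988--2010.

\end{thebibliography}

\end{document}
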